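# Periodic substitutions and fixed-point elimination in the Intuitionistic Propositional Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Ruitenburg's theorem, a substitution that moves only one variable is ultimately periodic in the Intuitionistic Propositional Calculus (IPC). This makes the intuitionistic μ-calculus trivial. We determine how far these two facts extend.

For an arbitrary finite set of definable connectives, possibly with parameters, three properties coincide: the substitutions built from the connectives are ultimately periodic, the recursion schemes calling these substitutions have definable least solutions, and the connectives generate a locally finite fragment. We characterize these sets by a dichotomy and show that recognizing them is PSPACE-complete. In particular, every monotone substitution is ultimately periodic, and least and greatest fixed points of all finite types can be eliminated from the monotone higher-order μ-calculus over IPC.

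For individual substitutions there is no effective criterion: ultimate periodicity of endomorphisms of the free Heyting algebra on three generators is undecidable. This answers a question of Ghilardi and Santocanale.

## Introduction

Ruitenburg [17] proved that for every intuitionistic formula $\varphi(x)$, possibly containing other variables, there is an $N$ with $\varphi^{N+2}(x)\equiv\varphi^N(x)$. When $\varphi$ is monotone, its least and greatest fixed points are therefore given by formulas. Mardaev [14, 15] studied this definability by semantic methods. Ghilardi, Gouveia and Santocanale [7] gave an elimination procedure for the resulting μ-calculus, as part of a search for the reasons why a μ-calculus degenerates.

Ruitenburg's theorem is surprising because IPC is not locally finite. Litak [12] showed that in many other logics periodicity fails together with local finiteness. In IPC itself it fails once two variables may move, as Ghilardi and Santocanale [8] proved. They asked whether one can characterize or decide ultimate periodicity of arbitrary substitutions, and noted that Ruitenburg's condition was the only known sufficient one [8, §10]. The same question arises for fixed points. A recursive definition such as $X(\bar x)=\theta(\bar x)\vee X(\sigma\bar x)$ iterates a substitution, and one would like to know when its least solution is a formula.

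The first part of the paper shows that Ruitenburg's theorem is a local finiteness theorem after all. We attach to each connective finitely many *germs*, which describe its action near the top of a Heyting algebra. A finite set of connectives is locally finite provided that, locally, its germs are all lattice formulas or all Harrop formulas (Theorem 4.2). Connectives with one argument satisfy both conditions, so any finite set of unary polynomials generates a finite monoid. Monotone connectives of any arity satisfy the first condition. From this we obtain fixed-point elimination at all finite types (Theorem 5.2).

The second part shows that these results cannot be improved. If the condition on germs fails, the connectives yield a non-periodic substitution and a fixed point that cannot be eliminated. Together with the first part, this classifies all finite sets of connectives, with no assumption on which connectives are present (Theorem 7.1). We then prove that periodicity of a single substitution in three variables is undecidable, as is eliminability of the fixed point above (Theorem 8.6). Thus the problem of [8] has an effective solution for fragments and none for individual substitutions.

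Earlier work on locally finite fragments starts from Diego's theorem on conjunction and implication [6]. Fragments given by the usual connectives are studied in [11, 16], Diego's theorem is extended to a nucleus in [1], and fragments given by arbitrary definable connectives are surveyed in [3]. Our finiteness proof uses neither Diego's nor Ruitenburg's theorem, and gives the former and the ultimate periodicity in the latter as special cases. It does not give Ruitenburg's period 2 or his linear bound.

Several of our tools have a history. Passing to a minimal infinite quotient is a familiar device in Burnside problems. Our test for Harrop formulas adapts the border points of [4, 16] and a nucleus used in [2]. Coding many variables by two goes back to Mardaev [13] and M. Rybakov [18]. Hooper's theorem [10] was applied to boundedness problems for Datalog in [9].

Sections 1 and 2 fix the terminology, and Section 3 introduces germs. Section 4 proves the finiteness theorem, which Section 5 applies to fixed points. The second part begins in Section 6 with a construction of free families of formulas. It is used for the dichotomy in Section 7, and the same notion gives undecidability in Section 8.

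## 1. Elementary facts on ⊥-free formulas

Formulas are built from variables by $\top,\bot,\wedge,\vee,\to$. We write $\vdash$ for derivability in IPC and $\equiv$ for provable equivalence, and we identify formulas with elements of free Heyting algebras. A Kripke model is a poset with an upset assigned to each variable.

We use the following standard facts [5]. IPC is complete for finite rooted models, p-morphisms preserve forcing, and congruences of Heyting algebras correspond to filters. Moreover,
$$(x\leftrightarrow y)\wedge\varphi(x)\equiv(x\leftrightarrow y)\wedge\varphi(y),\qquad x\wedge\varphi(x)\equiv x\wedge\varphi(\top).\tag{1}$$
Derivability is PSPACE-complete [19].

A formula is *refuted only at the root* of a model if it fails there and holds everywhere else. If $\varphi\nvdash\psi$, there is a finite rooted model that forces $\varphi$ and refutes $\psi$ only at the root: pass to a maximal point refuting $\psi$. For a rooted poset $K$, we write $K^+$ for $K$ without its root.

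A formula is *$\bot$-free* if $\bot$ does not occur in it. Such a formula holds wherever all its variables hold. If it has no variable other than $x$, it is equivalent to $x$ or to $\top$. A formula $\varphi$ is *monotone* in $x_1,\dots,x_n$ if $\varphi(\bar x)\vdash\varphi(x_1\vee y_1,\dots,x_n\vee y_n)$ for fresh $\bar y$. This holds in particular when these variables occur only positively.

**Definition 1.1.** A $\bot$-free formula is a *lattice formula* if it is equivalent to one built from variables and $\top$ by $\wedge$ and $\vee$. It is a *Harrop formula* if it is equivalent to a finite conjunction of formulas $\varphi\to x$, with $x$ a variable and $\varphi$ arbitrary.

**Lemma 1.2.** *Let $\gamma(x_1,\dots,x_n)$ be $\bot$-free.*

1. *If $\gamma\vdash\bigvee_i x_i$, then $\gamma\equiv\bigvee_i(x_i\wedge\gamma[\top/x_i])$.*
2. *$\gamma$ is a lattice formula if and only if it is monotone in all its variables.*
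3. *The following are equivalent:*
   - *$\gamma$ is a Harrop formula;*
   - *$\gamma$ has no **critical model**, that is, no finite rooted model in which $\gamma$ is refuted only at the root while no variable is refuted only at the root;*
   - *$\bigwedge_i((\gamma\to x_i)\to x_i)\vdash\gamma$.*

*Proof.* Item 1 follows from (1).

For item 2, lattice formulas are clearly monotone. Conversely, let $\gamma$ be monotone and argue by induction on $n$, the case $n=0$ being trivial. If $\gamma(x,\dots,x)\equiv\top$, substituting $\bigwedge_i x_i$ for $x$ and using monotonicity gives $\gamma\equiv\top$. Otherwise $\gamma(x,\dots,x)\equiv x$, and substituting $\bigvee_i x_i$ gives $\gamma\vdash\bigvee_i x_i$. Now apply item 1 and the induction hypothesis.

For item 3, suppose that a conjunction of formulas $\varphi\to x$ is refuted only at the root. Then so is one of its conjuncts $\varphi\to x$. The root forces $\varphi$, so $x$ is refuted only at the root. Hence Harrop formulas have no critical model.

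Next put $\gamma^\sharp=\bigwedge_i((\gamma\to x_i)\to x_i)$. If $\gamma^\sharp\nvdash\gamma$, take a model that forces $\gamma^\sharp$ and refutes $\gamma$ only at the root. If some $x_i$ were refuted only at the root, the root would force $\gamma\to x_i$ and hence $x_i$, which is absurd. So the model is critical.

Finally, $\gamma\vdash\gamma^\sharp$ always holds. Thus $\gamma^\sharp\vdash\gamma$ makes $\gamma$ a Harrop formula. ∎

**Example 1.3.** The formula $x\vee y$ is a lattice formula and is not Harrop, while $x\to y$ is Harrop and is not a lattice formula. The formula $x\vee(x\to y)$ is neither. It is not monotone, and it has a critical model consisting of a root and two maximal points, with $x$ true at one maximal point and $y$ true nowhere.

An *extension* of a finite poset $P$ is a finite poset $M$ containing $P$ as a downset. The *continuation* to $M$ of an upset $U$ of $P$ is $U^M=U\cup(M\setminus P)$.

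**Lemma 1.4.** *If $\varphi$ is $\bot$-free, then $\varphi(U_1^M,\dots,U_n^M)=\varphi(U_1,\dots,U_n)^M$.*

*Proof.* Continuation preserves $\top$, $\cap$ and $\cup$. It preserves implication because $U\to V$ is the complement of the downset generated by $U\setminus V$. ∎

In particular, for $\bot$-free formulas we may delete from a model all points that force every variable.

**Lemma 1.5.** *Let $K$ be a finite model with root $r$. Let $M$ be a finite model consisting of*

- *a copy of $K^+$,*
- *a set $D$ of points that lie below the whole copy and force the same variables as $r$,*
- *further points that force all variables.*

*A $\bot$-free formula holds at a point of $D$ if and only if it holds at $r$. It holds at a point of the copy if and only if it holds at the original point.*

*Proof.* This is trivial if $r$ forces all variables. Otherwise, delete from both models the points forcing all variables. The map that sends $D$ to $r$ and each copied point to its original is then a p-morphism. ∎

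## 2. Connectives, substitutions and recursion schemes

Fix a finite list $\bar p$ of variables, called *parameters*. A *connective* is a formula $c(x_1,\dots,x_n,\bar p)$ with a specified list of *arguments* $x_1,\dots,x_n$. It is *unary* if $n=1$, and *monotone* if it is monotone in its arguments. No condition is placed on the occurrences of parameters.

Let $\mathcal F$ be a finite set of connectives. The *$\mathcal F$-terms* are generated from the variables other than $\bar p$ by the operations $(t_1,\dots,t_n)\mapsto c(t_1,\dots,t_n,\bar p)$, for $c\in\mathcal F$. We call $\mathcal F$ *locally finite* if, for each $m$, there are only finitely many non-equivalent $\mathcal F$-terms in $x_1,\dots,x_m$.

A *substitution* $\sigma$ on $\bar x=(x_1,\dots,x_m)$ sends each $x_i$ to a formula in $\bar x,\bar p$ and fixes the parameters. It is an *$\mathcal F$-substitution* if each $\sigma(x_i)$ is an $\mathcal F$-term. It is *ultimately periodic* if $\sigma^{N+k}\equiv\sigma^N$ for some $N\ge0$ and $k\ge1$.

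**Definition 2.1.** A *recursion scheme* is an equation
$$X(\bar x)=\Phi\bigl(\bar x,\bar p,X(\sigma_1\bar x),\dots,X(\sigma_k\bar x)\bigr),$$
where $\Phi(\bar x,\bar p,y_1,\dots,y_k)$ is monotone in $\bar y$ and the $\sigma_j$ are substitutions on $\bar x$. It is a scheme *over $\mathcal F$* if the $\sigma_j$ are $\mathcal F$-substitutions. Its *approximants* are
$$\varphi_0=\bot,\qquad\varphi_{n+1}=\Phi(\bar x,\bar p,\sigma_1(\varphi_n),\dots,\sigma_k(\varphi_n)).$$
The scheme *converges* if $\varphi_{n+1}\equiv\varphi_n$ for some $n$.

Given a complete Heyting algebra $H$ and values for the parameters, a scheme has a least solution among all functions $H^m\to H$. We call the scheme *eliminable* if one formula $\varphi(\bar x,\bar p)$ defines this solution for all such $H$ and all values of the parameters. A convergent scheme is eliminable. The case $m=0$ is the fixed point $\mu_y.\Phi$ studied in [7].

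**Lemma 2.2.** *Suppose that*
$$\sigma^n(\theta)\nvdash\theta\vee\sigma(\theta)\vee\dots\vee\sigma^{n-1}(\theta)\qquad\text{for all }n\ge1.\tag{2}$$
*Then $\sigma$ is not ultimately periodic, and the scheme $X(\bar x)=\theta\vee X(\sigma\bar x)$ is not eliminable.*

*Proof.* The first claim is immediate. The least solution of the scheme is the pointwise join of the $\sigma^n(\theta)$. Suppose that $\varphi$ defines it. Evaluate in the algebra of all upsets of prime filters of the free Heyting algebra on $\bar x,\bar p$, under the canonical valuation.

We find that $\sigma^n(\theta)\vdash\varphi$ for all $n$, and that every prime filter containing $\varphi$ contains some $\sigma^n(\theta)$. By the prime filter theorem, $\varphi\vdash\theta\vee\dots\vee\sigma^{n-1}(\theta)$ for some $n\ge1$. This contradicts (2). ∎

## 3. Germs

A Heyting algebra is *well-connected* if $\bot\ne\top$ and $u\vee v=\top$ implies $u=\top$ or $v=\top$. The upsets of a rooted poset form such an algebra. A *context* is a well-connected Heyting algebra $H$ together with values for the parameters.

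A *localization* of a connective $c$ in a context declares some arguments *active* and assigns values in $H$ to the others, which are *frozen*. For a subformula $\psi$ of $c$, let $\psi^\circ\in H$ be its value when all active arguments are set to $\top$. Call $\psi$ *high* if $\psi^\circ=\top$, and *low* otherwise.

**Definition 3.1.** To each high subformula $\psi$ we associate a $\bot$-free formula $[\psi]$ in the active arguments.

- For an active argument $x$, put $[x]=x$. For any other high atomic formula $\psi$, put $[\psi]=\top$.
- If $\psi$ and $\chi$ are both high, put $[\psi*\chi]=[\psi]*[\chi]$ for $*\in\{\wedge,\vee,\to\}$.
- If $\psi$ is high and $\chi$ is low, put $[\psi\vee\chi]=[\chi\vee\psi]=[\psi]$.
- If $\psi$ is low and $\psi\to\chi$ is high, put $[\psi\to\chi]=\top$.

These cases are exhaustive because $H$ is well-connected. If $c$ is high, we call $[c]$ a *germ* of $c$ in the given context.

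We say that $d$ *dominates* $e$ if $e\le d$ and $d\to e=e$. In that case every $v\ge d$ dominates $e$, and
$$v\wedge e=e,\qquad v\vee e=v,\qquad e\to v=\top,\qquad v\to e=e.\tag{3}$$

**Lemma 3.2.** *Fix a localization of $c$ in $H$. Let $H'$ contain $H$ as a subalgebra, and let $d\in H'$ dominate $\psi^\circ$ for every low subformula $\psi$. Give the active arguments values $\bar u\ge d$. Then each low subformula $\psi$ has value $\psi^\circ$, and each high subformula $\psi$ has value $[\psi](\bar u)$.*

*Proof.* Note that $[\psi](\bar u)\ge d$, since the elements above $d$ are closed under $\top,\wedge,\vee,\to$. We argue by induction on $\psi$. The atomic case is clear, and so is the case of two high immediate subformulas.

If both immediate subformulas are low, the value of $\psi$ is $\psi^\circ$. If $\psi$ is then high, it is an implication and $[\psi]=\top$. If exactly one immediate subformula is low, the claim follows from (3). ∎

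Let $B$ be any Heyting algebra. Form $H\oplus B$ by placing $B$ on top of $H\setminus\{\top\}$. This is a Heyting algebra in which $\top,\wedge,\vee,\to$ act on $B$ as before, and $b\to e=e$ for $b\in B$ and $e\in H\setminus\{\top\}$. Since $H$ is well-connected, it embeds in $H\oplus B$ by sending its top to the top of $B$. The least element of $B$ dominates all of $H\setminus\{\top\}$. Lemma 3.2 therefore gives the following.

**Lemma 3.3.** *Suppose that $c$ is high in a localization. In $H\oplus B$, the connective $c$, with its frozen arguments fixed, acts on $B$ as its germ $[c]$.* ∎

**Definition 3.4.** A finite set $\mathcal F$ of connectives is *unmixed* if, in each context, either all germs of members of $\mathcal F$ are lattice formulas or all of them are Harrop formulas. Otherwise it is *mixed*.

**Proposition 3.5.** *The set $\mathcal F$ is unmixed in each of the following cases.*

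1. *Every member of $\mathcal F$ is monotone or unary.*
2. *Every member of $\mathcal F$ is a conjunction of formulas $\varphi\to\chi$ in which $\chi$ contains at most one argument.*

*Proof.* A germ of a unary connective is equivalent to a variable or to $\top$. A germ of a monotone connective is monotone, by Lemma 3.3 with $B$ free, so it is a lattice formula by Lemma 1.2.

In the second case, the germ of each conjunct is $\top$ or $[\varphi]\to[\chi]$, where $[\chi]$ is equivalent to a variable or to $\top$. So all germs are Harrop formulas. ∎

**Example 3.6.** The only germ of $\neg x$ is $\top$, so $\{\wedge,\vee,\neg\}$ is unmixed. The set $\{\vee,\to\}$ is mixed. The set $\{p\wedge(x\to y),\ \neg p\wedge(x\vee y)\}$ is unmixed, but which alternative holds depends on the context.

## 4. A finiteness theorem

Suppose that $\mathcal F$ is not locally finite. Then some finite subset of a free Heyting algebra generates an infinite set $G$ under the connectives. We first pass to a quotient in which $G$ is only just infinite.

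**Lemma 4.1.** *If $\mathcal F$ is not locally finite, there are a context $H$ and an infinite set $A\subseteq H$, generated under $\mathcal F$ by a finite set $S$, with the following properties.*

1. *For each $a<\top$, the set $\{a\wedge u\mid u\in A\}$ is finite.*
2. *Each finite subset of $H\setminus\{\top\}$ is dominated by a single element $d<\top$.*
3. *For each $d<\top$, all but finitely many elements of $A$ lie above $d$.*

*Proof.* Let $G_k$ be the finite set of values of terms of depth at most $k$. The image of $G$ modulo a filter is finite if and only if, for some $k$, each element of $G_{k+1}$ is congruent to an element of $G_k$. This condition involves only finitely many elements of the filter.

By Zorn's lemma, there is therefore a maximal filter modulo which $G$ remains infinite. Let $H$ be the quotient and $A$ the image of $G$. The filter generated by $a$ identifies $u$ and $v$ exactly when $a\wedge u=a\wedge v$, so maximality gives item 1.

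The algebra $H$ is nontrivial, since $A$ is infinite. If $a\vee b=\top$ with $a,b<\top$, then $u=(a\wedge u)\vee(b\wedge u)$ for all $u$, and item 1 would make $A$ finite. Hence $H$ is well-connected.

For item 2, let $e<\top$. Suppose that nothing lies strictly between $e$ and $\top$. By well-connectedness, every $u<\top$ then satisfies $u\le e$, and item 1 again makes $A$ finite. So we may choose $v$ with $e<v<\top$. Put $d=v\vee(v\to e)$. Both joinands are less than $\top$, hence $e\le d<\top$, and
$$d\to e=(v\to e)\wedge((v\to e)\to e)=e.$$
For finitely many elements $e$, take the join of the corresponding elements $d$.

For item 3, consider the finite set $E=\{d\wedge u\mid u\in A\}\setminus\{d\}$ and put $a=\bigvee_{e\in E}(d\to e)$. Well-connectedness gives $a<\top$. If $u\in A$ and $d\nleq u$, then $d\wedge u\in E$, so $u\le d\to(d\wedge u)\le a$. By item 1, there are only finitely many such $u$. ∎

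**Theorem 4.2.** *Every unmixed set of connectives is locally finite.*

*Proof.* Suppose that $\mathcal F$ is unmixed and not locally finite. Take $H,A,S$ as in Lemma 4.1, and let $n$ bound the number of arguments of members of $\mathcal F$. We define finite sets $Z_0\subseteq\dots\subseteq Z_{n+1}$ of elements of $A$, starting from $Z_0=\emptyset$.

Given $Z_j$, consider all localizations of members of $\mathcal F$ whose frozen arguments have values in $Z_j$. Let $V_j$ be the finite set of values $\psi^\circ$ of their subformulas. Choose $d_j<\top$ dominating $V_j\setminus\{\top\}$, and put
$$Z_{j+1}=Z_j\cup\{u\in A\mid d_j\nleq u\}.$$
This set is finite by Lemma 4.1. Put $Z=S\cup V_0\cup\dots\cup V_n\cup\{\top\}$, and let $Z^*$ be the closure of $Z$ under all germs of members of $\mathcal F$ in the context $H$.

*Claim.* $A\subseteq Z^*$.

Since $S\subseteq Z^*$, it suffices to show that $u=c(u_1,\dots,u_r,\bar p)$ belongs to $Z^*$ whenever $c\in\mathcal F$ and $u_1,\dots,u_r\in A\cap Z^*$. The $n+1$ sets $Z_{j+1}\setminus Z_j$ are disjoint and $r\le n$, so one of them contains no $u_i$. For this $j$, freeze the arguments whose values lie in $Z_j$ and declare the others active.

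The values of the active arguments lie outside $Z_{j+1}$, hence above $d_j$. By Lemma 3.2, either $u=c^\circ\in V_j$, or $u$ is the value of a germ at some of the $u_i$. This proves the claim.

If all the germs are lattice formulas, then $Z^*$ lies in the distributive lattice generated by $Z$, which is finite. This is a contradiction.

If all the germs are Harrop formulas, choose $d<\top$ dominating $Z\setminus\{\top\}$. The set $\{u\mid d\to u=u\}$ contains $Z$ and is closed under meets. Along with any element $u$, it contains $v\to u$ for every $v\in H$. It therefore contains $Z^*$. Thus each $u\in A$ equals $d\to(d\wedge u)$, and $A$ is finite by item 1 of Lemma 4.1. This is again a contradiction. ∎

**Corollary 4.3.**

1. *Finitely many unary polynomials on a Heyting algebra generate a finite monoid under composition.*
2. *Every finite set of monotone connectives is locally finite.*
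3. *A substitution is ultimately periodic if each of its components is monotone in the moved variables or contains at most one of them.*

*Proof.* Apply Proposition 3.5 and Theorem 4.2, treating coefficients and unmoved variables as parameters. In item 3, the powers of the substitution take finitely many values up to equivalence. ∎

Item 1 for a single polynomial is the ultimate periodicity asserted by Ruitenburg's theorem.

## 5. Fixed-point elimination at higher types

### 5.1. Recursion schemes

**Proposition 5.1.** *If $\mathcal F$ is locally finite, then every $\mathcal F$-substitution is ultimately periodic and every recursion scheme over $\mathcal F$ converges.*

*Proof.* Up to equivalence, there are finitely many $\mathcal F$-substitutions on $\bar x$, and they form a monoid. This gives the first claim. For each $\rho$ in this monoid,
$$\rho(\varphi_{n+1})=\Phi\bigl(\rho(\bar x),\bar p,\rho\sigma_1(\varphi_n),\dots,\rho\sigma_k(\varphi_n)\bigr).$$
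Count $\bar x$ among the parameters. Then all the formulas $\rho(\varphi_n)$ are generated from $\bot$ by the finitely many monotone connectives $\Phi(\rho(\bar x),\bar p,y_1,\dots,y_k)$. By Corollary 4.3, the increasing sequence $(\varphi_n)$ takes finitely many values up to equivalence. ∎

### 5.2. The monotone higher-order μ-calculus

Types are given by $\tau::=o\mid\tau\Rightarrow\tau$. Terms are simply typed λ-terms with two kinds of constants:

- each monotone connective with $n$ arguments, of type $o^n\Rightarrow o$;
- the operators $\mu_\tau$ and $\nu_\tau$, of type $(\tau\Rightarrow\tau)\Rightarrow\tau$, for each type $\tau$.

For a complete lattice $D$, let $D_o=D$, and let $D_{\tau\Rightarrow\tau'}$ be the complete lattice of all monotone maps $D_\tau\to D_{\tau'}$. A complete Heyting algebra $H$ with values for the parameters gives each closed term $t$ a value $t^H$. The constants $\mu_\tau$ and $\nu_\tau$ denote least and greatest fixed points, and may be nested and alternated freely.

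**Theorem 5.2.** *From a closed term $t$ of type $o^m\Rightarrow o$ one can compute a formula $\varphi(\bar x,\bar p)$ that defines $t^H$ in every complete Heyting algebra $H$, for all values of the parameters.*

*One can also compute an $N$ such that $t^H$ is always unchanged when each $\mu_\tau$ and $\nu_\tau$ in $t$ is replaced by $N$-fold iteration from the bottom and from the top, respectively.*

*Proof.* In the free Heyting algebra on $\bar x,\bar p$, let $L$ be the closure of $\{x_1,\dots,x_m\}$ under $\bot,\top,\wedge,\vee$ and the connectives occurring in $t$. By Corollary 4.3, $L$ is a finite lattice. It can be computed by saturation, since IPC is decidable. The connectives of $t$ restrict to monotone operations on $L$, so $t$ has a computable value $t^L$ in the hierarchy over $L$. Put $\varphi=t^L(x_1,\dots,x_m)$.

A valuation of $\bar x,\bar p$ in $H$ induces a map $h:L\to H$ that commutes with these connectives. Since $L$ is finite, $h$ preserves all joins and meets. Define a logical relation $R_\tau\subseteq L_\tau\times H_\tau$ by taking $R_o$ to be the graph of $h$ and setting
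$$R_{\tau\Rightarrow\tau'}=\{(f,g)\mid(fu,gv)\in R_{\tau'}\text{ for all }(u,v)\in R_\tau\}.$$
By induction on types, each $R_\tau$ is closed under arbitrary joins and meets. Hence, if $(f,g)\in R_{\tau\Rightarrow\tau}$, the transfinite iterates of $f$ and $g$ from the bottom are related at every stage, and so are their least fixed points. The same holds for greatest fixed points.

Thus the two interpretations of every constant are related. The usual induction on λ-terms shows that $t^L$ and $t^H$ are related. It follows that $t^H(hx_1,\dots,hx_m)=h(\varphi)$, as required.

Finally, choose $N\ge|L_\tau|$ for every $\tau$ such that $\mu_\tau$ or $\nu_\tau$ occurs in $t$. The replacement in the statement leaves $t^L$ unchanged, and hence leaves $t^H$ unchanged. ∎

In particular, equivalence of such terms over complete Heyting algebras is decidable.

## 6. Free families of formulas

We now turn to the negative results. They rest on families of formulas that can take arbitrary values independently of one another.

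**Definition 6.1.** A finite family $(t_e)$ of $\bot$-free formulas *produces* a family $(U_e)$ of upsets of a finite poset $P$ if, under some valuation on some extension $M$ of $P$, each $t_e$ has value $U_e^M$. The family $(t_e)$ is *free* if it produces every such family of upsets, on every finite poset.

**Lemma 6.2.**

1. *If $\bar t$ is free and $\varphi,\psi$ are $\bot$-free, then $\varphi(\bar t)\vdash\psi(\bar t)$ implies $\varphi\vdash\psi$.*
2. *Suppose that $(t_e)$ produces $(U_e)$ by a valuation $v$ on $M$. Partition the variables into blocks. Suppose that, for each block $I$, a family $(s_z)_{z\in I}$ produces $(v(z))_{z\in I}$ on $M$, and that the families for different blocks have disjoint variables. Then substituting $s_z$ for each $z$ in $(t_e)$ gives a family that produces $(U_e)$.*

*Proof.* Item 1 follows from Lemma 1.4 and the finite model property.

For item 2, take the extensions of $M$ used for the different blocks and glue them along $M$, leaving new points of different extensions incomparable. The result extends each of them. Continue all valuations to it and apply Lemma 1.4. ∎

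For the rest of this section, $\mathcal C$ is a set of $\bot$-free formulas that contains the variables and $\top$ and is closed under substituting its members for variables. We assume that $\mathcal C$ contains a formula $\gamma$ that is not Harrop, and a formula that is not a lattice formula. Our aim is a free family in $\mathcal C$ with more members than variables.

### 6.1. Two auxiliary formulas

**Lemma 6.3.** *The set $\mathcal C$ contains a formula $\beta(z_1,\dots,z_l)$ with $\beta\not\equiv\top$ and $\beta\nvdash z_1\vee\dots\vee z_l$.*

*Proof.* Among the members of $\mathcal C$ that are not lattice formulas, choose one with the fewest variables. Now use item 1 of Lemma 1.2. ∎

**Lemma 6.4.** *The set $\mathcal C$ contains a formula $\alpha(x,\bar y)$ with $x\vdash\alpha$ and the following property. There are a finite rooted poset $K$, an upset $X$, and tuples of upsets $\bar Y^0,\bar Y^1$ such that*
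$$\alpha(X,\bar Y^0)=K^+,\qquad\alpha(X,\bar Y^1)=K.$$

*Proof.* We first find $\alpha\in\mathcal C$ with $x\vdash\alpha$, $\alpha\not\equiv x$ and $\alpha\not\equiv\top$.

The formula $\gamma$ is not equivalent to a conjunction of variables, where we allow the empty conjunction. Choose $c(x_1,\dots,x_n)\in\mathcal C$ with this property and with $n$ least. Then $n\ge2$. Let $I$ be the set of indices $i$ such that $c$ becomes equivalent to $x_i$ when all other variables are replaced by $\top$. By minimality,
$$c[\top/x_i]\equiv\bigwedge_{j\in I\setminus\{i\}}x_j\qquad(1\le i\le n).\tag{4}$$
If $I\subseteq\{i\}$ for some $i$, then $x_i\vdash c$ by (1), and we take $\alpha=c$ with $x=x_i$.

Otherwise $|I|\ge2$. Put $\varepsilon=\bigwedge_{i,j\in I}(x_i\leftrightarrow x_j)$. By (1) and (4), $c\vdash\varepsilon$. Fix $s\in I$ and obtain $c'$ from $c$ by replacing each $x_i$, $i\in I$, with $x_s$. Then $c\equiv\varepsilon\wedge c'$.

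By minimality, $c'$ is equivalent to a conjunction of variables. By (4), $c'[\top/x_s]\equiv\top$. Thus $c'\equiv x_s$ or $c'\equiv\top$. The first possibility gives $c\equiv\bigwedge_{i\in I}x_i$, which is excluded. So $c\equiv\varepsilon$, and identifying variables shows that $\mathcal C$ contains $x\leftrightarrow y$ up to equivalence. We take for $\alpha$ a member of $\mathcal C$ equivalent to $(x\leftrightarrow y)\leftrightarrow y$. It follows from $x$, and it becomes $x$ for $y=\top$ and $\neg\neg x$ for $y=\bot$, so it has the required properties.

Now $\alpha(x,\top,\dots,\top)$ is equivalent to $\top$ or to $x$. In the first case, obtain $K,X,\bar Y^0$ from a model refuting $\alpha$ only at the root, and let $\bar Y^1=(K,\dots,K)$. In the second case, obtain $K,X,\bar Y^1$ from a model that forces $\alpha$ and refutes $x$ only at the root, and let $\bar Y^0=(K,\dots,K)$. ∎

### 6.2. The construction

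Fix $k\ge1$ and let $E=\{1,\dots,k\}^2$. A family $(U_e)_{e\in E}$ of upsets of $P$ is *sparse* if there is an upset $Q$ of $P$ such that:

- each point of $Q$ lies outside at most one $U_e$;
- for each $e$, each point of $P\setminus U_e$ is less than or equal to a point of $Q\setminus U_e$.

The family is *strongly sparse* if $Q$ can be chosen so that, in addition, every $U_e$ is contained in $Q$.

To *place* a poset above a downset $D$ of $P$ means to add a copy of it whose points lie above exactly those points of $P$ that belong to $D$. Different copies are incomparable. In the next three lemmas, the tuples of variables with different indices are disjoint.

**Lemma 6.5.** *The family $(\alpha(x_i,\bar y_j))_{(i,j)\in E}$ produces every strongly sparse family.*

*Proof.* Take $K,X,\bar Y^0,\bar Y^1$ from Lemma 6.4. For each $e$, place a copy $K_e^+$ of $K^+$ above $P\setminus U_e$. Make all variables false on $P\setminus Q$, and true at the points of $Q$ that lie in every $U_e$.

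For $e=(i,j)$, copy the following valuation from $K$ to $K_e^+\cup(Q\setminus U_e)$, treating every point of $Q\setminus U_e$ as the root:
$$x_i\mapsto X,\qquad x_{i'}\mapsto K\ \ (i'\ne i),\qquad\bar y_j\mapsto\bar Y^0,\qquad\bar y_{j'}\mapsto\bar Y^1\ \ (j'\ne j).$$
These parts are disjoint. Above a point of one part there are only points of that part and points forcing all variables. Hence every variable is assigned an upset.

By Lemma 1.5, within the part indexed by $e=(i,j)$, the formula $\alpha(x_i,\bar y_j)$ fails exactly on $Q\setminus U_e$. Every other $\alpha(x_{i'},\bar y_{j'})$ holds throughout this part, because $x\vdash\alpha$ if $i'\ne i$, and because $\alpha(X,\bar Y^1)=K$ if $i'=i$.

Finally, each point of $P\setminus Q$ lies outside every $U_e$ and below a point of every $Q\setminus U_e$. So it refutes all the formulas, as required. ∎

**Lemma 6.6.** *The family $(\beta(\bar z_e))_{e\in E}$ produces every sparse family. The valuation can be chosen so that, for each position $h$, the values of $(z_{e,h})_{e\in E}$ form a strongly sparse family.*

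*Proof.* Let $K$ be a model refuting $\beta$ only at the root. Let $J$ be a finite model whose root forces $\beta$ and none of its variables. For each $e$, place a copy $K_e^+$ of $K^+$ above $P\setminus U_e$, and a copy $J_e$ of the whole of $J$ above $P\setminus Q$. Call the resulting poset $M$.

Give $\bar z_e$ its original values on $K_e^+$ and on $J_e$, and the values of the root of $K$ on $Q\setminus U_e$. Make these variables false on $P\setminus Q$ and true everywhere else. This assigns an upset to each variable.

By Lemma 1.5, $\beta(\bar z_e)$ fails on $Q\setminus U_e$, and hence on all of $P\setminus U_e$. It holds on all the copies and on $Q\cap U_e$.

It remains to consider $w\in U_e\setminus Q$. The points greater than or equal to $w$ are points of $P\setminus Q$, points of $J_e$, and points forcing all of $\bar z_e$. Those in $P\setminus Q$ lie below $J_e$ and force the same variables as its root. By Lemma 1.5 applied to $J$, the point $w$ forces $\beta(\bar z_e)$.

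Strong sparseness is witnessed by the upset $M\setminus(P\setminus Q)$. Indeed, each of its points refutes $z_{e,h}$ for at most one $e$. Each point outside it refutes every $z_{e,h}$ and lies below the root of $J_e$, which also refutes $z_{e,h}$. ∎

**Lemma 6.7.** *The family $(\gamma(\bar z_e))_{e\in E}$ produces every family of upsets. The valuation can be chosen so that, for each position $h$, the values of $(z_{e,h})_{e\in E}$ form a sparse family.*

*Proof.* Let $K$ be a critical model of $\gamma$. For each $e$, place a copy $K_e^+$ of $K^+$ above $P\setminus U_e$. Give $\bar z_e$ its original values on $K_e^+$ and the values of the root on $P\setminus U_e$, and make these variables true everywhere else. By Lemma 1.5, $\gamma(\bar z_e)$ fails exactly on $P\setminus U_e$.

Let $Q$ be the set of new points. Each of them refutes $z_{e,h}$ for at most one $e$. If a point of $P$ refutes $z_{e,h}$, then the root of $K$ refutes the corresponding variable. Since $K$ is critical, so does a point of $K^+$, whose copy in $K_e^+$ lies above the given point. Thus $Q$ witnesses sparseness. ∎

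**Proposition 6.8.** *For some $m\ge1$, the set $\mathcal C$ contains a free family of $m+1$ formulas in $m$ variables.*

*Proof.* Start with the family of Lemma 6.7. For each position, substitute a fresh copy of the family of Lemma 6.6. For each position in each of these copies, substitute a fresh copy of the family of Lemma 6.5. By Lemma 6.2, the resulting $k^2$ members of $\mathcal C$ form a free family.

They use $m=Nk$ variables, where $N$ is the product of the numbers of variables of $\alpha$, $\beta$ and $\gamma$. Take $k=N+1$ and keep $m+1$ of the formulas. ∎

## 7. The dichotomy

**Theorem 7.1.** *For a finite set $\mathcal F$ of connectives, the following are equivalent.*

1. *$\mathcal F$ is unmixed.*
2. *$\mathcal F$ is locally finite.*
3. *Every $\mathcal F$-substitution is ultimately periodic.*
4. *Every recursion scheme over $\mathcal F$ converges.*
5. *Every recursion scheme over $\mathcal F$ is eliminable.*

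*Proof.* By Theorem 4.2, item 1 implies item 2. By Proposition 5.1, item 2 implies items 3 and 4, and item 4 clearly implies item 5. By Lemma 2.2, it remains to find, for mixed $\mathcal F$, an $\mathcal F$-substitution $\sigma$ and a formula $\theta$ satisfying (2).

Choose a context $H$ with a germ $\gamma_1$ that is not Harrop and a germ $\gamma_2$ that is not a lattice formula. Let them come from localizations of $c_1,c_2\in\mathcal F$. Let $\mathcal C$ be generated from the variables and $\top$ by $\gamma_1$ and $\gamma_2$, viewed as operations on the active arguments. Proposition 6.8 gives a free family $t_1,\dots,t_{m+1}\in\mathcal C$ in $x_1,\dots,x_m$.

Put $\theta_0=t_{m+1}$ and $\theta_{j+1}=\theta_j(t_1,\dots,t_m)$. We claim that
$$\theta_n\nvdash\theta_0\vee\dots\vee\theta_{n-1}\qquad(n\ge0).\tag{5}$$
For $n=0$ this holds because $\theta_0$ is $\bot$-free. If (5) fails for some $n\ge1$, Lemma 6.2 gives
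$$\theta_{n-1}\vdash x_{m+1}\vee\theta_0\vee\dots\vee\theta_{n-2}.$$
Substituting $\bot$ for $x_{m+1}$ shows that (5) fails for $n-1$. This proves the claim.

Now turn each $t_i$ into an $\mathcal F$-term $\hat t_i$. Replace $\gamma_1$ and $\gamma_2$ by $c_1$ and $c_2$, using one new variable for each frozen argument of the two localizations, and replace the constant $\top$ by one more new variable. Let $\sigma$ send $x_i$ to $\hat t_i$ for $i\le m$ and fix the new variables. Put $\theta=\hat t_{m+1}$.

Let $B$ be the free Heyting algebra on $x_1,\dots,x_m$, and evaluate in $H\oplus B$. Send each $x_i$ to the corresponding generator of $B$, and give the parameters and the new variables their intended values. By Lemma 3.3, $\sigma^n(\theta)$ has value $\theta_n\in B$. Hence (5) implies (2). ∎

**Corollary 7.2.** *A finite set of $\bot$-free connectives without parameters has the properties of Theorem 7.1 if and only if its members are all lattice formulas or all Harrop formulas.*

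*Proof.* With all arguments active, such a connective is its own germ in every context. This gives necessity. Sufficiency follows from Proposition 3.5, after replacing the connectives by equivalent ones. ∎

**Proposition 7.3.** *Deciding whether a finite set of connectives has the properties of Theorem 7.1 is PSPACE-complete.*

*Proof.* To verify that $\mathcal F$ is mixed, guess two of its members, possibly equal, and their active arguments. Rename their arguments apart. Let $\Sigma$ consist of their subformulas, with $\top$ substituted for the active arguments, and guess the set $T\subseteq\Sigma$ of high formulas.

This guess is realized by localizations in a single context if and only if $\bigwedge T\nvdash\bigvee(\Sigma\setminus T)$. One direction is well-connectedness, and the other follows by taking a rooted countermodel. The set $T$ determines the two germs, and Lemma 1.2 reduces their classification to derivability questions of polynomial size. So the problem is in nondeterministic polynomial space, which equals PSPACE.

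For hardness, given a formula $\varphi$, consider $c=\varphi\vee(x\vee(x\to y))$, with $x,y$ fresh and all variables taken as arguments. If $\varphi$ is derivable, then $c\equiv\top$ and $\{c\}$ is locally finite. Otherwise, freeze the variables of $\varphi$ at a rooted countermodel. The germ is then $x\vee(x\to y)$, so $\{c\}$ is mixed by Example 1.3. ∎

## 8. Undecidability of ultimate periodicity

Theorem 7.1 concerns all substitutions built from given connectives. A particular substitution built from a mixed set may still be ultimately periodic. We show that this cannot be decided.

### 8.1. Free families in two variables

**Lemma 8.1.** *Put $\pi_1=(x\to y)\to x$, $\pi_2=(y\to x)\to y$ and $\pi_3=x\leftrightarrow y$. The formulas*
$$\tau_1=\pi_1\vee(\pi_1\to x),\qquad\tau_2=\pi_2\vee(\pi_2\to y),\qquad\tau_3=\pi_3\vee(\pi_3\to x)$$
*form a free family.*

*Proof.* Given upsets $U_1,U_2,U_3$ of $P$, add five points $g_1<g_1'$, $g_2<g_2'$ and $g_3$. Put all of $P$ below $g_1'$ and $g_2'$, and put $P\setminus U_e$ below $g_e$. Let $x$ hold only at $g_1'$ and $y$ only at $g_2'$.

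Then $\pi_1$ holds exactly at $g_1,g_1'$, the formula $\pi_2$ holds exactly at $g_2,g_2'$, and $\pi_3$ holds exactly at $g_3$. So the second disjunct of $\tau_e$ fails exactly at the points $\le g_e$. Hence $\tau_e$ fails exactly at the points $<g_e$, which are those of $P\setminus U_e$. ∎

**Corollary 8.2.** *For every $k$ one can compute a free family of $k$ formulas in $x,y$.*

*Proof.* Subfamilies of free families are free. If $(t_1,\dots,t_k)$ is free in $x,y$, then $(t_1,\dots,t_k,z)$ is free in $x,y,z$. Substitute $\tau_1,\tau_2,\tau_3$ for $x,y,z$ and apply Lemma 6.2. ∎

### 8.2. The substitution associated with a machine

A Turing machine is *mortal* if it halts from every configuration, where the initial state is arbitrary and the tape may contain infinitely many non-blank symbols.

**Theorem 8.3** (Hooper [10]). *Mortality of Turing machines is undecidable.*

With the head kept at the origin, the configurations that survive $n$ steps form a decreasing sequence of closed subsets of a compact space. Hence a mortal machine has a uniform bound on the lengths of its runs.

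We view a machine with alphabet $\Gamma$ as acting on two stacks. A configuration is a triple $(s,L_0,L_1)$. The *state* $s$ records the control state and the scanned symbol, and $L_0,L_1\in\Gamma^\omega$ are the two halves of the remaining tape. The machine is then a finite set of *instructions*
$$\delta=(s,i,b,c,u),\qquad i\in\{0,1\},\quad b,c\in\Gamma.$$
The instruction $\delta$ applies in state $s$ when $L_i$ begins with $b$. It pops this $b$, pushes $c$ onto $L_{1-i}$, and enters state $u$.

By Corollary 8.2, choose two free families in $x,y$ and name their members as follows.

- The first consists of a pair of formulas $\mathsf{pop}$ and a formula $\mathsf{top}_g$ for each $g\in\Gamma$. It decodes a pair of upsets as a stack.
- The second consists of formulas $\mathsf{next}_1,\mathsf{next}_2,\mathsf{done}$, a formula $e_s$ for each state $s$, and two pairs of formulas $\ell_0,\ell_1$. It decodes a pair of upsets as a configuration followed by the rest of a run.

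Put $n_j=\mathsf{done}\vee\mathsf{next}_j$ for $j=1,2$. For a formula $\chi(x,y)$, write $\chi'=\chi(n_1,n_2)$. Equivalence of pairs is understood componentwise. For $\delta=(s,i,b,c,u)$, define
$$\begin{aligned}\mathsf{step}_\delta={}&\bigwedge_{r\ne s}(e_r\to\mathsf{done})\ \wedge\ \bigwedge_{g\ne b}(\mathsf{top}_g(\ell_i)\to\mathsf{done})\\&\wedge\ e'_u\ \wedge\ \mathsf{top}_c(\ell'_{1-i})\\&\wedge\ (\mathsf{pop}(\ell_i)\leftrightarrow\ell'_i)\ \wedge\ (\mathsf{pop}(\ell'_{1-i})\leftrightarrow\ell_{1-i}).\end{aligned}$$
The first line reads a state and a symbol, the second writes a state and a symbol, and the third moves the stacks.

Put $\psi=\mathsf{done}\vee\bigvee_\delta\mathsf{step}_\delta$, and define a $\bot$-free substitution on $x,y,z$ by
$$\sigma(x)=z\wedge\psi\wedge n_1,\qquad\sigma(y)=z\wedge\psi\wedge n_2,\qquad\sigma(z)=z\wedge\psi.$$
The variable $z$ records that no check has failed so far. In a model, the value of $\chi$ *at time $t$* means the value of $\sigma^t(\chi)$.

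**Proposition 8.4.** *If every run of the machine has at most $N$ steps, then $\sigma^{N+2}\equiv\sigma^{N+1}$.*

*Proof.* Let $w$ be a point of a Kripke model. If $w$ refutes $z\wedge\psi$ at some time $t\le N$, then it refutes $x,y,z$ at all later times. If $w$ forces $z\wedge\psi\wedge\mathsf{done}$ at some time $t\le N$, then it forces $x,y,z$ at time $t+1$. Since $\sigma$ is $\bot$-free, it then forces them at all later times. In either case, the three variables have the same truth values at $w$ at times $N+1$ and $N+2$.

We show that no other case occurs. Suppose that $w$ forces $z\wedge\psi$ and refutes $\mathsf{done}$ at all times $t\le N$, and restrict the model to the points $\ge w$. For $t\le N$, the value of $\chi'$ at time $t$ is then the value of $\chi$ at time $t+1$, for every $\chi(x,y)$. For each such $t$, choose an instruction $\delta_t$ such that $w$ forces $\mathsf{step}_{\delta_t}$ at time $t$.

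For $t<N$, the point $w$ forces $e_u$ at time $t+1$, where $u$ is the target state of $\delta_t$. At that time it refutes $e_r$ for every $r$ other than the source state of $\delta_{t+1}$. So these two states agree.

Label cell $j\ge0$ of stack $i$ at time $t$ with the set
$$W^i_t(j)=\{g\in\Gamma\mid w\text{ forces }\mathsf{top}_g(\mathsf{pop}^j(\ell_i))\text{ at time }t\}.$$
If $\delta_t=(s,i,b,c,u)$, then $\mathsf{step}_{\delta_t}$ and (1) give
$$W^i_t(0)\subseteq\{b\},\qquad W^i_{t+1}(j)=W^i_t(j+1),$$
$$c\in W^{1-i}_{t+1}(0),\qquad W^{1-i}_{t+1}(j+1)=W^{1-i}_t(j).$$
Thus cells keep their labels as pushes and pops move them. If a cell is created by pushing $c$ and later removed by popping $b$, its label contains $c$ and is contained in $\{b\}$. Hence $b=c$.

Give each cell present at time $0$ the symbol with which it is popped, or any symbol if it is never popped. From these stacks and the source state of $\delta_0$, the instructions $\delta_0,\dots,\delta_N$ apply in turn. This is a run of $N+1$ steps, a contradiction. ∎

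**Proposition 8.5.** *If the machine has a run of $T\ge1$ steps, then*
$$\sigma^T(\mathsf{done})\nvdash\mathsf{done}\vee\sigma(\mathsf{done})\vee\dots\vee\sigma^{T-1}(\mathsf{done}).$$

*Proof.* Let the run have configurations $(s_t,L_{0,t},L_{1,t})$ for $0\le t\le T$, and instructions $\delta_t$ for $t<T$. Working backwards in time, we construct finite posets $P_t$, with $P_t$ extending $P_{t+1}$, and pairs $\xi_t$ of upsets of $P_t$. Upsets are always continued to later extensions. By Lemma 1.4, this preserves all the equations below.

We maintain the following invariant.

> $(I_t)$ Under $(x,y)=\xi_t$, the formula $e_{s_t}$ has value $\top$. So does $\mathsf{top}_g(\mathsf{pop}^j(\ell_i))$, whenever $g$ is the symbol in cell $j$ of $L_{i,t}$.

Start with $P_T=\{w\}$ and $\xi_T=(\top,\top)$. Every $\bot$-free formula has value $\top$ under $\xi_T$, so $(I_T)$ holds.

Suppose that $P_{t+1}$ and $\xi_{t+1}$ have been constructed, and let $\delta_t=(s,i,b,c,u)$. Let $\lambda_0,\lambda_1$ be the values of $\ell_0,\ell_1$ under $\xi_{t+1}$. Let $D$ be the empty upset of $P_{t+1}$, so that in any extension $D$ denotes the set of points outside $P_{t+1}$.

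Since the first family is free, there is a pair $\kappa$ of upsets of an extension of $P_{t+1}$ such that
$$\mathsf{pop}(\kappa)=\lambda_i,\qquad\mathsf{top}_b(\kappa)=\top,\qquad\mathsf{top}_g(\kappa)=D\quad(g\ne b).$$
Since the second family is free, there are a further extension $P_t$ and a pair $\xi_t$ under which
$$(\mathsf{next}_1,\mathsf{next}_2)=\xi_{t+1},\qquad\mathsf{done}=D,\qquad e_s=\top,\qquad e_r=D\quad(r\ne s),$$
$$\ell_i=\kappa,\qquad\ell_{1-i}=\mathsf{pop}(\lambda_{1-i}).$$

Both components of $\xi_{t+1}$ contain $D$, so $(n_1,n_2)$ has value $\xi_{t+1}$ under $\xi_t$. The first and third lines of $\mathsf{step}_{\delta_t}$ therefore have value $\top$ by construction. The second line has value $\top$ by $(I_{t+1})$, since $u=s_{t+1}$ and $L_{1-i,t+1}$ begins with $c$. Hence $\psi$ has value $\top$ under $\xi_t$.

The invariant $(I_t)$ follows from $(I_{t+1})$ and the displayed equations, because $L_{i,t}=bL_{i,t+1}$ and $L_{1-i,t+1}=cL_{1-i,t}$. This completes the construction.

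On $P_0$, assign $\xi_0$ to $(x,y)$ and $\top$ to $z$. At every time $t\le T$, the pair $(x,y)$ has value $\xi_t$ and $z$ has value $\top$. The point $w$ therefore refutes $\mathsf{done}$ at all times $t<T$ and forces it at time $T$. ∎

**Theorem 8.6.** *The following problems are undecidable, already for $\bot$-free formulas without parameters.*

1. *Given an endomorphism $\sigma$ of the free Heyting algebra on three generators, is $\sigma$ ultimately periodic?*
2. *Given such a $\sigma$ and a formula $\theta(x,y,z)$, is the scheme $X(x,y,z)=\theta\vee X(\sigma(x,y,z))$ eliminable?*

*Proof.* From a Turing machine, compute $\sigma$ as above and put $\theta=\mathsf{done}$. If the machine is mortal, Proposition 8.4 shows that $\sigma$ is ultimately periodic, with period 1. The scheme then converges and is eliminable.

If the machine is not mortal, Proposition 8.5 gives (2). By Lemma 2.2, $\sigma$ is not ultimately periodic and the scheme is not eliminable. Both claims now follow from Theorem 8.3. ∎

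**Remark 8.7.** In Ruitenburg's theorem, periodicity sets in after a number of steps linear in the size of the formula. For ultimately periodic substitutions in three variables, no computable bound exists. Such a bound $N$ would decide mortality, by testing whether $\sigma^{N+1}\equiv\sigma^N$ for the substitution above.

Our construction uses two variables to carry the run and a third to remember failed checks. We do not know whether ultimate periodicity is decidable when only two variables move. The proof of Theorem 4.2 also leaves open how large the finite monoids and lattices of Corollary 4.3 can be.
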